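\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\def\e{\epsilon}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\fa{\mathfrak{a}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\tW{\widetilde W}
\def\inv{{\rm inv}}
\def\dom{{\rm dom}}
\def\ad{{\rm ad}}
\def\rk{{\rm rk}}
\def\Gr{{\rm Gr}}
\def\Fl{{\rm Fl}}

\begin{document}
\title{Coxeter strata, the $a$-invariant and the action of $J$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Chen and Viehmann stratified affine Deligne-Lusztig varieties by the relative position to the elements of $J_b(F)$. They conjectured that for $GL_h$ the locus of $a$-number $1$ is a single $J_b(F)$-orbit of strata, and proved this for basic $b$. We prove the conjecture for all $b$ and extend it to all unramified groups. For minuscule $\mu$, each Ekedahl-Oort stratum attached to a partial Coxeter element is a single orbit of strata, and these strata are its irreducible components. For other $\mu$ the invariant is still constant on the components, but it need not determine them.
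\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be $W(\mathbb F_q)[1/p]$ or $\mathbb F_q((t))$, with uniformizer $\e$. Let $L$ be its completed maximal unramified extension, with residue field $k$ and Frobenius $\sigma$. We fix a connected reductive group $G$ over $\O_F$ with a Borel pair $T\subset B$, and put $K=G(\O_L)$ and $\Gr=G(L)/K$. For $b\in G(L)$ and dominant $\mu\in X_*(T)$, the group $J=J_b(F)=\{j\in G(L)\mid j^{-1}b\sigma(j)=b\}$ acts on the affine Deligne-Lusztig variety
$$X_\mu(b)=\{gK\in\Gr\mid g^{-1}b\sigma(g)\in K\e^\mu K\}.$$

Chen and Viehmann \cite{CV} attach to $x\in\Gr$ the function
$$f_x:J\rightarrow X_*(T)_{\dom},\qquad j\mapsto\inv(j,x).$$
Following \cite[Remark 2.5]{CV}, we define the \emph{$J$-strata} of $X_\mu(b)$ as the fibers of $x\mapsto(\kappa_G(x),f_{\bar x})$. Here a bar denotes the image for $G^{\ad}$, and $\kappa_G$ is the Kottwitz map. If $J_b(F)\rightarrow J_{\bar b}(F)$ is surjective, these are simply the fibers of $x\mapsto f_x$ \cite[Lemma 2.4]{CV}. By Hilbert's Theorem 90 this covers adjoint groups, $GL_h$, $GSp_{2g}$ and unitary similitude groups.

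The strata depend on the choice of $b$ in its $\sigma$-conjugacy class. As proposed in \cite[Remark 2.1]{CV}, \emph{we always take $b\in N_T(L)$ with straight image in the extended affine Weyl group $\tW$}. This means that $\ell(b\sigma(b)\dotsm\sigma^{n-1}(b))=n\ell(b)$ for all $n>0$. Every class has such a representative.

There are two conjectures in \cite{CV}. The first compares $J$-strata with Bruhat-Tits strata, and has been proved by G\"ortz \cite{Go} and Shimada \cite{Sh3}. The second, \cite[Conjecture 5.1]{CV}, says that the Dieudonn\'e lattices of $a$-number $1$ in an isocrystal form one $J$-orbit of strata. Its isoclinic case is \cite[Proposition 5.11]{CV}. For basic $b$, Shimada has also compared $J$-strata and Ekedahl-Oort strata in further cases for $GL_h$ \cite{Sh1}, and has parametrized the strata with parahoric stabilizer for minuscule $\mu$ \cite{Sh2}.

We prove the second conjecture for all isocrystals, as a case of a theorem for arbitrary $G$ and $[b]$. The Ekedahl-Oort strata $\E_w$ of $X_\mu(b)$ are indexed by the elements $w=\e^\mu v$ where $v$ lies in the Weyl group $W$ and is shortest in $W_\mu v$. We call $\E_w$ a \emph{Coxeter stratum} if $v$ is a partial $\sigma$-Coxeter element, i.e.~a product of simple reflections from distinct $\sigma$-orbits. By work of He, Nie and Yu \cite{HNY}, every non-empty $X_\mu(b)$ has a non-empty Coxeter stratum, and $J$ permutes its irreducible components transitively.

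\begin{thm}\label{main}
Let $\E_w\subseteq X_\mu(b)$ be a non-empty Coxeter stratum.
\begin{enumerate}
\item Every irreducible component of $\E_w$ is contained in a $J$-stratum.
\item If $\mu$ is minuscule, every irreducible component of $\E_w$ is a $J$-stratum of $X_\mu(b)$. Thus $\E_w$ is a single $J$-orbit of strata. These strata are irreducible, affine, and of dimension $\dim X_\mu(b)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{maina}
Conjecture 5.1 of \cite{CV} holds for every isocrystal. More generally, let $G$ be $GL_h$ or $GSp_{2g}$, let $\mu=(1,\dotsc,1,0,\dotsc,0)$, and let $b$ be straight. If the locus $a=1$ in $X_\mu(b)$ is non-empty, it is a single $J$-orbit of strata, and these are its irreducible components.
\end{thm}

Part (2) of Theorem \ref{main} fails for general $\mu$, already for $GL_4$ and $b=1$ (Section \ref{secex}). The two parts are proved by different methods.\\

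\noindent{\it 1. Constancy.} We bound from below the local dimension of the intersection of an affine Deligne-Lusztig variety with a Schubert cell in the affine flag variety. In the Coxeter case the bound is the dimension of the variety itself, so each component lies in one cell. This is an affine version of the result of Lusztig \cite[Corollary 2.5]{Lu} used in \cite{Go}. The comparison of folds of galleries with reflection length also appears in \cite{MST}.\\

\noindent{\it 2. Counting divisors.} We intersect $X_\mu(b)$ with an orbit of one of the groups introduced in \cite{GHKR}. There the complement of $\E_w$ has at most $\delta$ orbits of components, for an explicit number $\delta$. We then find $\delta$ orbits of divisors along which the invariant changes. Detecting an open condition by retractions to Levi subgroups is inspired by the description of regular points of affine Springer fibers in \cite{GKM}.

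\section{Notation and basic properties}

We replace all schemes by their perfections, and identify varieties with their $k$-valued points and subgroups of $G_L$ with their $L$-valued points. We use that in an irreducible variety, the complement of a non-empty open subset with affine inclusion is empty or of pure codimension $1$ \cite[21.12.7]{EGA}.

Let $I\subset K$ be the preimage of the Borel subgroup opposite to $B$, and let $\pi:\Fl=G(L)/I\rightarrow\Gr$ be the projection. We write $\phi$ for the automorphism $g\mapsto b\sigma(g)b^{-1}$ of $G(L)$, and also for the compatible maps $b\sigma$ on $\Gr$ and $\Fl$. Then $J=G(L)^\phi$. For $w\in\tW$ let
$$X_w(b)=\{C\in\Fl\mid\inv(C,\phi C)=w\}.$$
Let $\fa_w\subseteq X_*(T)_{\mathbb Q}$ be the fixed space of the linear part of $w\sigma$, and let $d(w)=\dim\fa_w$. The number $d(w)$ is invariant under $\sigma$-conjugation. It changes by at most $1$ if $w$ is multiplied by a reflection.

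\subsection{Parabolic subgroups}
Let $\nu\in\fa_b$ be the Newton point of $b$, not necessarily dominant, and let $M_\nu$ be its centralizer. The following is well known.

\begin{lemma}\label{straight}
We have $\ell(b)=\langle2\rho,\nu_{\dom}\rangle$, and $I\cap M_\nu$ is $\phi$-stable. The space $\fa_b$ is spanned by the cocharacters of a maximal $F$-split torus of $J_b$.
\end{lemma}
\begin{proof}
Some power $(b\sigma)^n$ acts on the standard apartment as translation by $n\nu$. Straightness gives the length formula. It also gives a minimal gallery from the base alcove to its translate by $n\nu$ that passes through its image under $b\sigma$. This gallery crosses no wall of $M_\nu$, so $I\cap M_\nu$ is $\phi$-stable. Now $J_b$ is the $F$-form of $M_\nu$ with Frobenius $\phi$. The apartment of its torus $T$ contains a $\phi$-stable alcove, so $T$ contains a maximal $F$-split torus of $J_b$.
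\end{proof}

Each $v\in\fa_b$ defines a parabolic subgroup $Q=MN$, where $M$ is the centralizer of $v$ and $N$ has the roots $\alpha$ with $\langle\alpha,v\rangle>0$. Both $M$ and $N$ are $\phi$-stable. Let $\cP$ be the set of these $Q$. Let $\fa_M\subseteq\fa_b$ be the subspace on which the roots of $M$ vanish. The elements of $\cP$ with Levi factor $M$ correspond to the chambers that the other roots cut out in $\fa_M$.

The \emph{height} of $Q$ is $d(b)-\dim\fa_M$. Elements of height $0$ are called \emph{minimal}. They have a common Levi factor $M_0\subseteq M_\nu$, and $I_0=I\cap M_0$ is $\phi$-stable. We put $\Gr_M=MK/K$, and define the retraction $r_Q:\Gr\rightarrow\Gr_M$ by $r_Q(nmK)=mK$ for $n\in N$, $m\in M$.

\subsection{Ekedahl-Oort strata}
Let ${}^S\tW$ be the set of $w\in\tW$ that are shortest in $Ww$. Its elements in $W\e^\mu W$ are the $\e^\mu v$ with $v$ shortest in $W_\mu v$. The corresponding sets $\E_w=\pi(X_w(b))$ are locally closed and partition $X_\mu(b)$. They are the loci where the truncation of level $1$ is that of $w$; see \cite{Vi} and \cite[Section 3]{GH}.

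We need the following description, which goes back to B\'edard and Lusztig \cite[Sections 3 and 4.1]{GH}. Let $\Sigma$ be the largest set of simple reflections of $W$ with $w\sigma(\Sigma)w^{-1}=\Sigma$, and let $K_\Sigma=IW_\Sigma I$. Then the projection
\begin{equation}\label{bedard}
\{gK_\Sigma\mid g^{-1}b\sigma(g)\in K_\Sigma w\sigma(K_\Sigma)\}\longrightarrow\E_w
\end{equation}
is an isomorphism. In the building, the preimage of $x$ is the facet at which the sequence $F_0=x$, $F_{i+1}={\rm proj}_{F_i}(\phi F_i)$ becomes stationary. The variety $X_w(b)$ is closed in the $K_\Sigma/I$-bundle over the left hand side, and meets each fiber in the fixed points of a Frobenius map. Hence $\pi:X_w(b)\rightarrow\E_w$ is finite and surjective.

\begin{lemma}\label{indec}
Let $MN\in\cP$. If $\E_w$ meets $\Gr_M$, then $\dim\fa_M\leq d(w)$.
\end{lemma}
\begin{proof}
The union of the $M$-translates of the standard apartment is stable under $\phi$ and under projections of facets. So the preimage under \eqref{bedard} of a point of $\E_w\cap\Gr_M$ is $myK_\Sigma$ with $m\in M$ and $y\in N_T(L)$. Apply to $m^{-1}\phi(m)$ the Bruhat decomposition of $M$ for the Iwahori subgroups $M\cap yIy^{-1}$ and $\phi(M\cap yIy^{-1})$. We get $n\in N_T(L)\cap M$ and $u\in W_\Sigma$ with $y^{-1}nb\sigma(y)=uw$ in $\tW$. Thus $\dim\fa_M\leq d(nb)=d(uw)$.

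For $v\in\fa_{uw}$, the linear part of $w\sigma$ preserves the orbit $W_\Sigma v$. It also preserves $\Sigma$-dominance, so it fixes the $\Sigma$-dominant element of this orbit. Hence $\fa_{uw}\subseteq W_\Sigma\fa_w$, and $d(uw)\leq d(w)$.
\end{proof}

\subsection{Finite Coxeter parts}
Write $w\in\tW$ as $u\e^\mu v$ with $u\in W$ and $\e^\mu v\in{}^S\tW$. Its \emph{finite part} is $c=\sigma^{-1}(v)u$. Let ${\rm def}(b)=\rk_FG-\rk_FJ_b$.

\begin{thm}[{He, Nie, Yu \cite[Sections 2.5 and 2.10]{HNY}}]\label{hny}
Suppose that $c$ is a partial $\sigma$-Coxeter element and that $X_w(b)\neq\emptyset$. Then $X_w(b)\cong J\times^{\cK}Y$, where $\cK\subseteq J$ is a parahoric subgroup and $Y$ is an iterated Zariski-locally trivial fibration, with fibers $\A^1$ or $\Gm$, over a classical Deligne-Lusztig variety of Coxeter type. Moreover
$$\dim X_w(b)=\tfrac12\bigl(\ell(w)+\ell(c)-{\rm def}(b)-\langle2\rho,\nu_{\dom}\rangle\bigr).$$
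\end{thm}

Deligne-Lusztig varieties of Coxeter type are irreducible and affine \cite{Lu}. So the irreducible components of $X_w(b)$ are affine and pairwise disjoint. We have $d(w)=d(c)=\rk_FG-\ell(c)$, because $\sigma$-Coxeter elements are elliptic. By Lemma \ref{straight} the dimension formula becomes
\begin{equation}\label{dim}
\dim X_w(b)=\tfrac12\bigl(\ell(w)-\ell(b)+\delta\bigr),\qquad\text{where }\delta=d(b)-d(w).
\end{equation}

Now let $w=\e^\mu c\in{}^S\tW$. Then the dimension is $\langle\rho,\mu-\nu_{\dom}\rangle-\frac12{\rm def}(b)$, which equals $\dim X_\mu(b)$ by \cite{Ha}, \cite{Zh}. As $X_w(b)\rightarrow\E_w$ is finite, the irreducible components of $\E_w$ are the sets $\pi(jY)$. They have dimension $\dim X_\mu(b)$, and they are affine by Chevalley's theorem.

\begin{remark}
Suppose $X_\mu(b)\neq\emptyset$, and let $\mu^\diamond$ be the $\sigma$-average of $\mu$. Let $\Delta$ be the set of simple roots whose coroots occur in $\mu^\diamond-\nu_{\dom}$. Then $\mu$ is non-central on each $\sigma$-orbit of components of $\Delta$. So we can list representatives of the $\sigma$-orbits in $\Delta$ such that each is adjacent to an earlier one or not orthogonal to $\mu$. The product $c$ of their reflections is shortest in $W_\mu c$, and $\E_{\e^\mu c}\neq\emptyset$ by the non-emptiness criterion in \cite[Section 2.10]{HNY}.
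\end{remark}

\section{Relation to retractions}

For a minimal $P=M_0N\in\cP$ let $H_P=I_0^+N$, where $I_0^+$ is the pro-unipotent radical of $I_0$. This group is $\phi$-stable. We recall some facts from \cite[Section 11]{GHKR}. There are decompositions
$$\Fl=\coprod_{y\in\tW}H_PyI/I,\qquad\Gr=\coprod_{\lambda\in X_*(T)}H_Px_\lambda,\qquad\text{where }x_\lambda=\e^\lambda K.$$
We write $\lambda_P(x)=\lambda$ if $x\in H_Px_\lambda$. Let $v\in\fa_b\cap X_*(T)$ define $P$. Then $\e^v\in J$, and on any bounded subset of $\Fl$ or $\Gr$,
\begin{equation}\label{deep}
\text{the $H_P$-orbits agree with the $\e^{-nv}I\e^{nv}$-orbits for }n\gg0.
\end{equation}

Let $H$ be $I$ or some $H_P$. A \emph{gallery} of type $(s_1,\dotsc,s_n)$, for simple affine reflections $s_i$, is a sequence $C_0,\dotsc,C_n$ in $\Fl$ with $\inv(C_{i-1},C_i)=s_i$. We also allow steps whose type has length $0$; they involve no choice and are not counted. The \emph{shape} of the gallery with respect to $H$ is the sequence of $y_i\in\tW$ with $C_i\in Hy_iI/I$. A \emph{fold} is an index $i$ with $y_i=y_{i-1}$. At all other indices $y_i=y_{i-1}s_i$. The next lemma is the usual decomposition of Deodhar \cite{De}.

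\begin{lemma}\label{gallery}
Consider the galleries of a given type and shape that start in $y_0I$. If there are any, they are parametrized bijectively by a morphism from $\A^a\times\Gm^e$, where $e$ is the number of folds. The gallery with parameter $t$ ends in $u(t)y_nI$ for a morphism $u:\A^a\times\Gm^e\rightarrow H$. If $H=I$, then $a$ is the number of $i$ with $\ell(y_i)>\ell(y_{i-1})$.
\end{lemma}
\begin{proof}
Suppose inductively that $C_{i-1}=uy_{i-1}I$ with $u\in H$. Of the two affine root subgroups for the wall between $y_{i-1}$ and $y_{i-1}s_i$, exactly one lies in $H$; call it $u_\beta$. Name these two elements $y^-,y^+$ so that $u_\beta$ fixes $y^-I$. The alcoves in the $s_i$-panel of $C_{i-1}$ are $uy^-I$ and the $uu_\beta(t)y^+I$ with $t\in k$. If $y_{i-1}=y^-$, then $y_i=y^+$ and $t$ is arbitrary. If $y_{i-1}=y^+$, then either $y_i=y^-$ and there is no choice, or $y_i=y^+$ and $t\neq0$. For $H=I$ we have $\ell(y^-)<\ell(y^+)$.
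\end{proof}

For superbasic $b$, the following lemma is contained in \cite[Proposition 3.4]{CV}.

\begin{lemma}\label{determine}
For each minimal $P\in\cP$, the function $\lambda_P$ is constant on $J$-strata.
\end{lemma}
\begin{proof}
A cocharacter is determined by its images in $X_*(T^{\ad})$ and $\pi_1(G)$, so we may assume that $G$ is adjoint. Let $J_0$ be the $F$-form of $M_0$ defined by $\phi$. By Lemma \ref{straight}, $J_0^{\ad}$ is anisotropic. Hence it is a product of groups ${\rm Res}_{F'|F}PGL_1(D)$, with $D$ a central division algebra over an unramified extension $F'$. So $J_0^{\ad}(F)$ stabilizes the base alcove of $M_0$, and in each simple factor of $M_0^{\ad}$ it permutes the vertices of the alcove transitively.

The character group of the center of $M_0$ is free. A basis is given by the indecomposable elements of the monoid generated by the images of the roots of $N$, and $\phi$ permutes this basis. Thus the center of $J_0$ is an induced torus, and $J\cap M_0=J_0(F)$ surjects onto $J_0^{\ad}(F)$.

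Let $x=hx_\lambda$ with $h\in H_P$, and let $j\in J\cap M_0$. As $j$ normalizes $I_0$, we have $jK=x_\eta$ for some $\eta$. For the same reason $j^{-1}\e^{nv}h\e^{-nv}j\in K$ for $n\gg0$. Therefore
$$f_x(\e^{-nv}j)=(nv+\lambda-\eta)_{\dom}\qquad(n\gg0).$$
These values determine the $W_{M_0}$-orbit of $\lambda-\eta$. So $f_x$ determines the projection of $\lambda$ to the center of $M_0$ and, in each simple factor, its Euclidean distance from all vertices of an alcove. This determines $\lambda$.
\end{proof}

\begin{lemma}\label{split}
Let $Q'=M'N'\subseteq Q=MN$ be in $\cP$. There are minimal $P,P^*\subseteq Q$ in $\cP$ such that for all $x\in\Gr$,
$$r_Q(x)\in\Gr_{M'}\iff\lambda_P(x)=\lambda_{P^*}(x).$$
\end{lemma}
\begin{proof}
Let $R=N'\cap M$, and let $\bar R\subseteq M$ be its opposite. Take any minimal $P\subseteq Q'$, and put $P^*=(P\cap M')\bar RN$. Both conditions depend only on $r_Q(x)$, so assume $x\in\Gr_M$. The implication from left to right is clear.

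Conversely, write $x=mnK=m'\bar nK$ with $m,m'\in M'$, $n\in R$ and $\bar n\in\bar R$. By assumption $m$ and $m'$ have the same image in $\pi_1(M')$. Let $\omega\in\bigwedge{\rm Lie}\,M$ generate the top exterior power of ${\rm Lie}\,\bar R$ over $\O_L$. It is fixed by $\bar R$, and $M'$ acts on it by a character. For the norm given by the integral structure, $\|(mn)^{-1}\omega\|=\|(m'\bar n)^{-1}\omega\|$. Hence $\|n^{-1}\omega\|=1$. The coefficient of $\omega$ in $n^{-1}\omega$ is $1$, and the big cell of $M/M'\bar R$ is the locus where this coefficient does not vanish. So $n^{-1}$ defines an $\O_L$-valued point of the big cell, i.e.~$n\in K$.
\end{proof}

The last lemma of this section shows that a point which comes from no small Levi subgroup is an iterated non-split extension.

\begin{lemma}\label{flag}
Let $x\in\Gr$ and $m\geq0$. Assume that $Jx\cap\Gr_M=\emptyset$ for all $MN\in\cP$ of height $<m$. After replacing $x$ by a $J$-translate, there is a chain $Q_0\subset\dotsb\subset Q_m$ in $\cP$, with $Q_i=M_iN_i$ of height $i$, such that
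\begin{equation}\label{nonsplit}
r_{Q_i}(jx)\notin\Gr_{M_{i-1}}\qquad\text{for }1\leq i\leq m\text{ and all }j\in J\cap Q_{i-1}.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Suppose that $Q_0,\dotsc,Q_{m-1}=MN$ have been found, and let $z=r_{Q_{m-1}}(x)$. The conditions for $i<m$ depend only on $z$ and on the groups $Q_i\cap M$.

Consider pairs consisting of $x'\in Jx$ and $Q'=MN'\in\cP$ with $x'\in(N\cap N')z$. One such pair is $(x,Q_{m-1})$. Choose one with $\dim(N\cap N')$ minimal. Replacing $x$ by $x'$ and $Q_i$ by $(Q_i\cap M)N'$ preserves the conditions for $i<m$.

Since $x'\notin\Gr_M$, we have $N\cap N'\neq1$. So some wall of the chamber of $Q'$ in $\fa_M$ separates it from the chamber opposite to that of $MN$. Let $Q_m=M_mN_m\supset Q'$ correspond to the face in this wall, and let $MN''$ correspond to the chamber on its other side. With $R=N'\cap M_m$ we have
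$$R\subseteq N,\qquad N\cap N'=(N\cap N_m)\rtimes R,\qquad N\cap N''=N\cap N_m.$$
Write $x'=nrz$ with $n\in N\cap N_m$ and $r\in R$. Suppose that $r_{Q_m}(jx')\in\Gr_M$ for some $j\in J\cap Q'$. The decomposition $Q'=N_mMR$ is $\phi$-stable, so we may assume $j\in J\cap R$. Then $jrz\in\Gr_M$, and applying $r_{Q'}$ gives $jrz=z$. Hence $jx'=(jnj^{-1})z\in(N\cap N'')z$, which contradicts minimality.
\end{proof}

\section{Relation to Coxeter strata}

\subsection{The general case}
For $w\in\tW$ we fix a reduced expression. Each $C\in X_w(b)$ is then joined to $\phi C$ by a unique gallery of that type, which we call the \emph{gallery of $C$}.

\begin{prop}\label{lower}
Let $w,y\in\tW$ and $C\in X_w(b)\cap IyI/I$. There is an integer $e\geq d(b)-d(w)$ such that
$$\dim_C\bigl(X_w(b)\cap IyI/I\bigr)\geq\tfrac12\bigl(\ell(w)-\ell(b)+e\bigr),$$
and such that the gallery of $C$ has at most $e$ folds with respect to $I$.
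\end{prop}
\begin{proof}
Join $bI$ to $\phi C$ by a minimal gallery, follow the gallery of $C$ backwards to $C$, and join $C$ to the base point $I$ by a minimal gallery. The three parts have types $\sigma(y)$, $w^{-1}$ and $y^{-1}$. Let $\Pi=\A^a\times\Gm^e$ parametrize the galleries starting in $bI$ with the same type and the same shape with respect to $I$. All of them end in $I$.

The shape leads from $b$ to $1$, so the length drops in $a+\ell(b)$ steps. Hence
$$2a+\ell(b)+e=2\ell(y)+\ell(w).$$
Moreover, $b^{-1}$ is obtained from a word for $\sigma(y)w^{-1}y^{-1}$ by deleting $e$ letters. So $b$ and $yw\sigma(y)^{-1}$ differ by a product of $e$ reflections, and $e\geq d(b)-d(w)$.

A gallery in $\Pi$ is determined by the end points $C''\in\phi(IyI/I)$ and $C'\in IyI/I$ of its first two parts, and $\inv(C',C'')=w$. As $\phi(IyI/I)\cong\A^{\ell(y)}$, the locus $C''=\phi C'$ in $\Pi$ is defined by $\ell(y)$ equations. At each of its points it therefore has dimension at least
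$$a+e-\ell(y)=\tfrac12\bigl(\ell(w)-\ell(b)+e\bigr).$$
The morphism $C'$ maps this locus injectively to $X_w(b)\cap IyI/I$, and the image contains $C$.
\end{proof}

\begin{thm}\label{constant}
Suppose that the finite part of $w$ is a partial $\sigma$-Coxeter element.
\begin{enumerate}
\item For $j\in J$, the function $C\mapsto\inv(jI,C)\in\tW$ is constant on each irreducible component of $X_w(b)$.
\item For minimal $P\in\cP$, the gallery of any $C\in X_w(b)$ has at most $\delta=d(b)-d(w)$ folds with respect to $H_P$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $Y$ be an irreducible component; it is open in $X_w(b)$. By Proposition \ref{lower} and \eqref{dim}, each non-empty intersection $Y\cap IyI/I$ is dense in $Y$. These intersections are locally closed and disjoint, so there is only one. Applying this to $j^{-1}Y$ gives (1).

The same comparison shows that $e\leq\delta$ in Proposition \ref{lower}. This bounds the number of folds with respect to $I$. By \eqref{deep}, we get (2) by applying the bound to $\e^{nv}C\in X_w(b)$ for $n\gg0$.
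\end{proof}

Applying (1) to $G^{\ad}$, and using that $\kappa_G$ is locally constant, we obtain Theorem \ref{main}(1).

\subsection{The minuscule case}
Let $\mu$ be minuscule and let $\E_w$ be a non-empty Coxeter stratum. Fix a minimal $P\in\cP$ and put $H=H_P$ and $\Gamma=H\cap J$. Fix $\lambda$ such that
$$X^\lambda=X_\mu(b)\cap Hx_\lambda$$
meets $\E_w$. We study $X^\lambda$ through the Lang map $\cL(h)=h^{-1}\phi(h)$ of $H$, whose fibers are the cosets $\Gamma h$. For basic $b$ and Iwahori orbits, compare \cite[Proposition 2.9]{Nie}.

\begin{lemma}\label{lang}
Let $A$ be a perfect $k$-algebra which is a domain. Let $\tilde A$ be its integral closure in an algebraic closure of its fraction field. Then $\cL$ is surjective on $H(\tilde A)$.
\end{lemma}
\begin{proof}
Filter $I_0^+$ by its Moy-Prasad subgroups for the barycenter of the alcove, and $N$ by the values $\langle\alpha,v\rangle$ of its roots. Both filtrations are $\phi$-stable. It suffices to show that $\phi-1$ is surjective on the $\tilde A$-valued points of the graded pieces. For $I_0^+$ these are $k$-vector spaces with a bijective $\sigma$-linear map, and we only have to solve equations $t^q-t=a$. For $N$ they are isocrystals. On a summand of non-zero slope, a geometric series in $\phi$ or $\phi^{-1}$ inverts $\phi-1$. On a summand of slope $0$ we solve equations $t^q-t=a$ successively modulo the powers of $\e$.
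\end{proof}

Let $H_\lambda$ be the stabilizer of $x_\lambda$ in $H$. As a scheme it is the product of the pro-unipotent radical of $T(\O_L)$ and of affine root subgroups, hence an affine space $\A^\infty$. Let $g\mapsto\bar g$ be the reduction map from $\e^\lambda K\e^{-\lambda}$ to $G_k$. It maps $H_\lambda$ onto the unipotent radical $U$ of a Borel subgroup containing $T$, and on $H_\lambda$ it is the projection to finitely many coordinates. For $D\subseteq U$ let
$$X(D)=\{hx_\lambda\mid h\in H,\ \cL(h)\in H_\lambda,\ \overline{\cL(h)}\in D\}.$$

\begin{lemma}\label{chart}
\begin{enumerate}
\item For $h\in H$, we have $hx_\lambda\in X^\lambda$ if and only if $\cL(h)\in H_\lambda\phi(H_\lambda)$. Moreover $X^\lambda=X(U)$.
\item There is a subset $U_w\subseteq U$ such that $X(U_w)=X^\lambda\cap\E_w$ and $X(U\setminus U_w)=X^\lambda\setminus\E_w$.
\item If $D\subseteq U$ is closed and irreducible, then $X(D)$ is the union of the $\Gamma$-translates of one bounded irreducible subset.
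\item There are an irreducible variety $\tilde U$, finite and surjective over $U$, and a morphism $\xi:\tilde U\rightarrow X^\lambda$ such that $\xi^{-1}(\E_w)$ is the preimage of $U_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $hx_\lambda\in X^\lambda$ if and only if $\cL(h)\phi(x_\lambda)$ is in position $\mu$ from $x_\lambda$. As $\mu$ is minuscule, the points in this position form a partial flag variety of $G_k$. The $H_\lambda$-orbits on it are the Bruhat cells, and each contains a point $x_{\lambda'}$. The only such point in $H\phi(x_\lambda)$ is $\phi(x_\lambda)$. Since $X^\lambda\neq\emptyset$, this proves the first claim. If $\cL(h)=g_1\phi(g_2)$ with $g_i\in H_\lambda$, then
\begin{equation}\label{shift}
hg_2^{-1}x_\lambda=hx_\lambda\qquad\text{and}\qquad\cL(hg_2^{-1})=g_2g_1\in H_\lambda.
\end{equation}
This proves (1). For (2), note that
$$(h\e^\lambda)^{-1}b\sigma(h\e^\lambda)=\bigl(\e^{-\lambda}\cL(h)\e^\lambda\bigr)\cdot\e^{-\lambda}b\sigma(\e^\lambda).$$
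If $\cL(h)\in H_\lambda$, the truncation of level $1$ of this element depends only on $\overline{\cL(h)}$.

For (3), let ${\rm Spec}\,A\cong D\times\A^\infty$ be the preimage of $D$ in $H_\lambda$. By Lemma \ref{lang} its universal point is $\cL(h)$ for some $h\in H(\tilde A)$. The $k$-valued points of ${\rm Spec}\,\tilde A$ surject onto those of ${\rm Spec}\,A$, and hence are dense. Their image under the morphism $hx_\lambda:{\rm Spec}\,\tilde A\rightarrow\Gr$ is the required subset.

For (4), apply the same construction to a section $U\rightarrow H_\lambda$. The resulting morphism to $\Gr$ factors through a finite cover $\tilde U$ of $U$, because bounded closed subschemes of $\Gr$ are perfectly of finite presentation.
\end{proof}

The group $J$ acts properly on $\Gr$, and each bounded subset is fixed pointwise by an open subgroup. So the unions in (3) are locally finite. In particular, the irreducible components of $X^\lambda$ are bounded and form one $\Gamma$-orbit.

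By Theorem \ref{main}(1) and Lemma \ref{determine}, $X^\lambda\cap\E_w$ is a union of irreducible components of $\E_w$. These have dimension $\dim X_\mu(b)$. Hence $X^\lambda\cap\E_w$ is dense in $X^\lambda$, and it is open because it is locally closed. Each irreducible component of $X^\lambda$ meets $\E_w$ in one irreducible component of $\E_w$. We put $Z=X^\lambda\setminus\E_w$.

\begin{prop}\label{upper}
There are at most $\delta$ orbits of $\Gamma$ on the set of irreducible components of $Z$.
\end{prop}
\begin{proof}
The image of $\xi$ lies in one irreducible component of $X^\lambda$, and the components of $\E_w$ are affine. So $\xi^{-1}(\E_w)$ is a non-empty affine open subset of $\tilde U$. Thus $U\setminus U_w$ is a union of distinct irreducible hypersurfaces $D_1,\dotsc,D_s$ in the affine space $U$. By Lemma \ref{chart}(2) and (3) it suffices to show $s\leq\delta$.

The equations of the $D_i$ are units on $U_w$, multiplicatively independent modulo $k^\times$. The units of $\Gm^e\times\A^\infty$ modulo $k^\times$ form a group of rank $e$. So it is enough to prove the following.

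{\it Claim.} There is a dominant morphism $\Gm^e\times\A^\infty\rightarrow U_w$ with $e\leq\delta$.

Choose a finite product $R\subset H_\lambda$ of affine root subgroups that maps isomorphically onto the Bruhat cell $H_\lambda\phi(x_\lambda)$. Then $H_\lambda\phi(H_\lambda)\cong R\times\phi(H_\lambda)$, and we have a surjective morphism
$$\tau:H_\lambda\phi(H_\lambda)\rightarrow U,\qquad g_1\phi(g_2)\mapsto\overline{g_2g_1}\qquad(g_1\in R,\ g_2\in H_\lambda).$$
Let $g\in H$, and write $g=\cL(h)$. By Lemma \ref{chart} and \eqref{shift}, $g\in\tau^{-1}(U_w)$ if and only if $hx_\lambda\in\E_w$. This means that $hh_1yI\in X_w(b)$ for some $h_1\in H_\lambda$ and $y\in\e^\lambda W$, or equivalently that
$$\inv\bigl(yI,\ h_1^{-1}g\phi(h_1)\phi(yI)\bigr)=w.$$
The gallery between these two alcoves is an $H$-translate of the gallery of $hh_1yI$. By Theorem \ref{constant}(2), its shape has $e\leq\delta$ folds. By Lemma \ref{gallery}, the elements $g$ that arise from a given $y$ and a given shape are exactly those of the form
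$$g=h_1\,u(t)\,h_2\,\phi(h_1)^{-1},\qquad h_1\in H_\lambda,\quad t\in\A^a\times\Gm^e,\quad h_2\in{\rm Stab}_H(\phi(yI)).$$
The last stabilizer is again an affine space. There are finitely many $y$ and finitely many shapes. Composing with $\tau$, we cover $U_w$ by the images of finitely many morphisms $\Gm^e\times\A^\infty\rightarrow U_w$ with $e\leq\delta$. One of them is dominant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $x\in\E_w$ and let $S\subseteq X_\mu(b)$ be its $J$-stratum. We may replace $x$ by a $J$-translate. By Lemma \ref{indec}, the hypothesis of Lemma \ref{flag} holds for $m=\delta$. So we may assume that there is a chain $Q_0\subset\dotsb\subset Q_\delta$ satisfying \eqref{nonsplit}. We use the preceding notation for $P=Q_0$ and $\lambda=\lambda_P(x)$. By Lemma \ref{determine}, $S\subseteq X^\lambda$.

For $z\in X^\lambda$ and $0\leq i\leq\delta$, consider the family
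$$\theta_i(z)=\bigl(\lambda_{P'}(\gamma z)\bigr)_{\gamma,P'},$$
where $\gamma$ runs through $\Gamma$ and $P'$ through the minimal elements of $\cP$ contained in $Q_i$. It is constant on $J$-strata, hence on the irreducible components of $X^\lambda\cap\E_w$. These components form one $\Gamma$-orbit. So the sets
$$Z_i=\{z\in X^\lambda\mid\theta_i(z)\notin\theta_i(\Gamma x)\}$$
are $\Gamma$-stable and satisfy $Z_0\subseteq\dotsb\subseteq Z_\delta\subseteq Z$.

{\it Claim 1.} Each $Z_i$ is a union of irreducible components of $Z$.

Let $X'$ be an irreducible component of $X^\lambda$, and let $z_0\in X'\cap\E_w$. We first show that $Z_i\cap X'$ is the set of $z\in X'$ with $\theta_i(z)\neq\theta_i(z_0)$. If $z\in X'\setminus Z_i$, then $\theta_i(z)=\theta_i(\gamma_0z_0)$ for some $\gamma_0\in\Gamma$. As $\gamma_0$ lies in a compact subgroup of $J$, some power $\gamma_0^n$ with $n>0$ fixes $X'$ pointwise. Fix $\gamma$ and $P'$. On the bounded set $\bigcup_m\gamma\gamma_0^mX'$, the fibers of $\lambda_{P'}$ are cut out by the orbits of an Iwahori subgroup, by \eqref{deep}. We order the values by the closure relation of these orbits. The value at $\gamma\gamma_0^mz_0$ is the generic value on $\gamma\gamma_0^mX'$. Hence
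$$\lambda_{P'}(\gamma\gamma_0^{m+1}z_0)=\lambda_{P'}(\gamma\gamma_0^mz)\leq\lambda_{P'}(\gamma\gamma_0^mz_0)\qquad\text{for all }m.$$
By periodicity these are equalities, so $\theta_i(z)=\theta_i(z_0)$.

For each $(\gamma,P')$, the locus in $X'$ where $\lambda_{P'}(\gamma z)=\lambda_{P'}(\gamma z_0)$ is dense, and is the intersection of $X'$ with an Iwahori orbit. It is therefore open with affine inclusion. Its complement in $X'$ is empty or of pure codimension $1$, and lies in $Z$. Since $\dim Z<\dim X'$, this complement is a union of irreducible components of $Z$. Claim 1 follows.

{\it Claim 2.} We have $Z_{i-1}\neq Z_i$ for $1\leq i\leq\delta$.

Let $z=r_{Q_{i-1}}(x)$. The projection $Q_{i-1}\rightarrow M_{i-1}$ commutes with $\phi$ and maps $H$ and $H_\lambda$ into themselves. So $z\in X(U)=X^\lambda$. For $\gamma\in\Gamma$ we have $\gamma z\in N_{i-1}\gamma x$, and $N_{i-1}\subseteq H_{P'}$ whenever $P'\subseteq Q_{i-1}$. Thus $\theta_{i-1}(z)=\theta_{i-1}(x)$, and $z\notin Z_{i-1}$.

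Suppose that $\theta_i(z)=\theta_i(\gamma x)$ with $\gamma\in\Gamma$. Since $r_{Q_i}(z)=z\in\Gr_{M_{i-1}}$, Lemma \ref{split} gives $r_{Q_i}(\gamma x)\in\Gr_{M_{i-1}}$. This contradicts \eqref{nonsplit}. So $z\in Z_i$, which proves Claim 2.

By the two claims, $Z_\delta$ contains at least $\delta$ orbits of irreducible components of $Z$. By Proposition \ref{upper}, $Z_\delta=Z$. As $S$ does not meet $Z_\delta$, we conclude that $S\subseteq\E_w$.

It remains to see that $S$ is irreducible. By part (1), $S$ is a union of irreducible components of $\E_w$. Let $J^0$ be the kernel of the Kottwitz homomorphism of $J_b$ on $J$; it contains $\Gamma$. The stabilizer $\cK_S$ of $S$ in $J^0$ is compact, since $S$ is bounded. By Theorem \ref{hny} it contains a parahoric subgroup stabilizing a component of $S$. Hence $\cK_S$ is itself parahoric. The index of one parahoric subgroup in another is prime to $p$, so the $\cK_S$-orbit of this component has cardinality prime to $p$.

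On the other hand, any two components of $S$ are conjugate under an element of $\Gamma$, and such an element stabilizes $S$. So the pro-$p$ group $\Gamma\cap\cK_S$ permutes the components transitively. Their number is thus both prime to $p$ and a power of $p$, hence equal to $1$.
\end{proof}

\begin{remark}
For minuscule $\mu$, the decomposition of $\E_w$ into $J$-strata is therefore the same for all straight representatives of $[b]$. On these loci this answers a question raised in \cite[Remark 2.1]{CV}. Some condition on $b$ is necessary. If the representative is chosen so that $\E_w$ contains the base point of $\Gr$, then that point is a stratum by itself, whatever the dimension of $\E_w$.
\end{remark}

\subsection{A non-minuscule example}\label{secex}
Let $G=GL_4$, $b=1$, $\mu=(2,1,-1,-2)$ and $\lambda=(3,2,1,0)$. Consider the Coxeter element $c=s_1s_3s_2$. By Lang's theorem there are $g_\pm\in K$ such that $g_\pm^{-1}\sigma(g_\pm)$ is the permutation matrix $c^{\pm1}$. Put $x_\pm=g_\pm\e^\lambda K$. We have
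$$\e^{-\lambda}c\,\e^\lambda=\e^{(-2,1,-1,2)}c,\qquad\e^{-\lambda}c^{-1}\e^\lambda=\e^{(-1,-2,2,1)}c^{-1}.$$
Conjugation by $(14)$, resp.~by $(13)(24)$, turns these elements into $\e^\mu c^{-1}$ and $\e^\mu c$. So $x_+$ and $x_-$ lie in two different Coxeter strata of $X_\mu(1)$.

Let $j\in J=GL_4(F)$, and write $j=k_1\e^{-\eta}k_2$ with $k_i\in GL_4(\O_F)$ and $\eta$ dominant. By \cite[Corollary 2.5]{Lu}, each point of a Deligne-Lusztig variety of Coxeter type is opposite to every rational Borel subgroup. Hence $k_1^{-1}g_\pm\in B(\O_L)\bar B(\O_L)$, where $\bar B$ is opposite to $B$. This gives $f_{x_\pm}(j)=\eta+\lambda$ for both signs. Thus $x_+$ and $x_-$ lie in the same $J$-stratum, and neither Coxeter stratum is a union of $J$-strata.

\section{Relation to the $a$-number}

Let $G=GL_h$ and $\mu=(1^{(m)},0^{(h-m)})$. Points of $X_\mu(b)$ are lattices $\Lambda\subset L^h$ that are stable under $\Phi=b\sigma$ and $V=\e\Phi^{-1}$, and $a(\Lambda)=\dim_k\Lambda/(\Phi\Lambda+V\Lambda)$. We view $GSp_{2g}$ as a subgroup of $GL_{2g}$ by means of an antidiagonal form, with $m=g$.

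\begin{lemma}\label{hook}
For $GL_h$ and $GSp_{2g}$, the locus $a=1$ in $X_\mu(b)$ is empty or equal to a single Coxeter stratum.
\end{lemma}
\begin{proof}
On $\E_{\e^\mu v}$, the triple $(\Lambda/\e\Lambda,\Phi,V)$ is isomorphic to the reduction of $\O_L^h$ with $\Phi=\e^\mu v\sigma$. In the standard basis, the image of $\Phi$ is spanned by the $e_n$ with $n>m$. The image of $V$ is spanned by the $e_{v^{-1}(n)}$ with $n\leq m$. So $a=1$ if and only if
$$v^{-1}\{1,\dotsc,m\}=(\{1,\dotsc,m\}\setminus\{i\})\cup\{j\}\qquad\text{for some }i\leq m<j.$$
Since $v^{-1}$ is increasing on $\{1,\dotsc,m\}$ and on its complement, this means
$$v=s_m(s_{m+1}\dotsm s_{j-1})(s_{m-1}\dotsm s_i).$$
This is a partial Coxeter element for $GL_h$. For $GSp_{2g}$ we have $i+j=2g+1$, and $v=s_g(s_{g-1}s_{g+1})\dotsm(s_is_{2g-i})$ is again a product of distinct simple reflections.

The permutation $v$ is a cycle on $\{i,\dotsc,j\}$ and fixes the other indices. So the high powers of $V$ and $\Phi$ on $\Lambda/\e\Lambda$ have rank $i-1$ and $h-j$, respectively. These ranks are the multiplicities of the slopes $1$ and $0$ of $b$. Hence $b$ determines $v$.
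\end{proof}

\begin{proof}[Proof of Theorem \ref{maina}]
For straight $b$ the assertion follows from Lemma \ref{hook} and Theorem \ref{main}(2). It remains to check that the representative used in \cite[Section 5]{CV} is straight.

There the isocrystal is written as a sum of simple isocrystals of slopes $m_i/h_i$. The $i$-th summand is spanned by vectors $e_{i,l}$ for $l\in\mathbb Z$, with $\e e_{i,l}=e_{i,l+h_i}$ and $\Phi e_{i,l}=e_{i,l+m_i}$. The base lattice is generated by the $e_{i,l}$ with $l\geq0$. Choose distinct small numbers $t_i>0$, and order the $e_{i,l}$ by the values $l/h_i+t_i$. Take the $e_{i,l}$ with $0\leq l<h_i$, in this order, as the standard basis. Then $b$ is a monomial matrix.

The length of $b\sigma(b)\dotsm\sigma^{n-1}(b)$ is the number of pairs of vectors $e_{i,l}$, up to simultaneous multiplication by powers of $\e$, whose order is reversed by $\Phi^n$. The map $\Phi^n$ adds $nm_i/h_i$ to the value of $e_{i,l}$. So each pair changes its order at most once as $n$ grows, and the length is $n\ell(b)$. Thus $b$ is straight.

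If there is a point $x$ with $a=1$, the conjecture therefore holds with the function $f=f_x$. If there is none, it holds with any $f$ that is not of the form $f_x$, for instance a constant function.
\end{proof}

\end{document}
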